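# Smoothing and unobstructedness for Calabi–Yau and Fano varieties with non-isolated complete intersection singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a projective Calabi–Yau or Fano variety with semi-log-canonical local complete intersection singularities, with singular locus of any dimension. Assume that the sheaf $\mathcal T^1_Y$ is globally generated. We prove that $Y$ deforms to a variety with 1-Du Bois singularities, and that its polarized deformations are unobstructed if it is canonical outside a finite set. In particular, the smoothing theorem of Friedman and Kawamata–Namikawa extends from normal crossings to all semi-log-canonical hypersurface singularities that are not 1-Du Bois. In dimension three, $Y$ is smoothable if it has no ordinary double points.

## 1. Introduction

We work over $\mathbb C$. Varieties are connected and reduced, but may be reducible. A projective Gorenstein variety $Y$ is *Calabi–Yau* if $\omega_Y\cong\mathcal O_Y$, and *Fano* if $\omega_Y^{-1}$ is ample. For local complete intersections (lci), Du Bois is equivalent to semi-log-canonical, and rational is equivalent to canonical. Put $\mathcal T^1_Y=\mathcal Ext^1(\Omega^1_Y,\mathcal O_Y)$.

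### Previous results

The two basic questions are whether $Y$ is smoothable and whether its deformations are unobstructed.

*Isolated singularities.* Threefolds were treated by Namikawa, Namikawa–Steenbrink and Gross [N1, N2, NS, G1]. Friedman and Laza extended this work to higher dimensions and to log canonical points [FL1, FL2]. In [FL2] they asked for more general unobstructedness theorems, and for an analogue of the Kawamata–Namikawa approach to normal crossings. Following work of Imagi, Friedman [F2] proved unobstructedness for Calabi–Yau varieties with isolated Du Bois lci singularities and $H^1(\mathcal O_Y)=0$. Tenie [Te] showed that these deform to 1-Du Bois varieties, and that the corresponding Fano varieties deform to 1-rational ones. Imagi [I] treats isolated singularities that are not lci.

*Normal and toroidal crossings.* Friedman [F1] and Kawamata–Namikawa [KN] smoothed $d$-semistable Calabi–Yau varieties. Building on [CLM], Felten, Filip and Ruddat [FFR] smoothed normal crossing spaces with effective anticanonical class and globally generated $\mathcal T^1$, as well as certain toroidal crossing spaces. See [Tz2] for Fano varieties. The logarithmic Calabi–Yau results depend on toric local models. Felten and Zach [FZ] show that the Hodge-theoretic statement underlying them fails for general log singularities.

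*Other non-isolated singularities.* Calabi–Yau varieties with 1-Du Bois lci singularities are unobstructed [FL3]; such varieties are smooth in codimension two. Tziolas [Tz1] obtains formal smoothings of lci varieties with globally generated $\mathcal T^1_Y$ when $H^1(\mathcal T^1_Y)=H^2(T_Y)=0$. The last vanishing fails even for smooth Calabi–Yau threefolds.

### New results

Let $Y\subset P=\mathbb P^N$ be a Du Bois lci of dimension $n\ge1$ and codimension $c\geq1$, with normal sheaf $\mathcal N$. The Hodge filtration on local cohomology determines a subsheaf $\mathcal N_1\subset \mathcal N$ by
$$\operatorname{gr}^F_1\mathcal H^c_Y(\mathcal O_P)=\mathcal N_1\otimes\det\mathcal N .$$
It contains the image of $T_P$, so $\mathcal Q=\mathcal N/\mathcal N_1$ is a quotient of $\mathcal T^1_Y$. The support of $\mathcal Q$ is the locus where $Y$ is not 1-Du Bois.

**Theorem A.** *Let $Y\subset P$ be a Calabi–Yau or Fano variety with Du Bois lci singularities, embedded so that $H^1(\mathcal O_Y(1))=0$. Assume that $\mathcal T^1_Y$, or merely its quotient $\mathcal Q$, is globally generated.*

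1. *There is a flat family $\mathcal Y\subset P\times T$ over a smooth pointed variety $(T,0)$, with central fibre $Y$, whose Kodaira–Spencer map $T_0T\to H^0(Y,\mathcal Q)$ is surjective.*
2. *The general fibre has 1-Du Bois singularities. In particular it is canonical and smooth in codimension two.*
3. *The total space is smooth at a point $x\in Y$ if either*
   - *(S1) $x$ is a hypersurface singularity that is not 1-Du Bois, or*
   - *(S2) $\operatorname{Proj}\operatorname{Sym}\mathcal T^1_Y$ has dimension at least $n-2$ at every point over $x$.*

   *Thus $Y$ is smoothable if every singular point satisfies (S1) or (S2).*
4. *If $Y$ is canonical outside a finite set, the Hilbert scheme of $P$ is smooth at $[Y]$. If moreover $H^2(\mathcal O_Y)=0$, then $\operatorname{Def}(Y)$ is smooth.*

Condition (S2) holds when the embedding dimension at $x$ is at least $2n-1$. It also holds at a hypersurface point with $\dim_x\operatorname{Sing}Y\ge n-2$.

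**Corollary B.** *Let $Y$ be a Calabi–Yau or Fano variety with semi-log-canonical hypersurface singularities. Suppose that no singular point is 1-Du Bois; this is automatic if every component of $\operatorname{Sing}Y$ has codimension at most two. If $\mathcal T^1_Y$ is globally generated, then $Y$ is smoothable. Moreover, $Y$ has a one-parameter smoothing with smooth total space if and only if $\mathcal T^1_Y$ is generated by one global section.*

For normal crossings the last condition is $d$-semistability.

**Corollary C.** *Let $Y$ be a Calabi–Yau or Fano variety with semi-log-canonical lci singularities and globally generated $\mathcal T^1_Y$. Then $Y$ is smoothable if $n\le2$, if $Y$ is a Fano threefold, or if $Y$ is a Calabi–Yau threefold without ordinary double points.*

Global generation is automatic for isolated singularities. Theorem A therefore joins the isolated and normal crossing theories, and requires no local models and no vanishing of $H^1(\mathcal T^1_Y)$ or $H^2(T_Y)$.

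Neither hypothesis in (4) can simply be dropped. Gross [G2] found obstructed Calabi–Yau varieties with canonical hypersurface singularities along a curve, and $d$-semistable K3 surfaces are in general obstructed [F1]. We treat only projective Calabi–Yau and Fano varieties. Several of the results quoted above also cover non-projective spaces, and [FFR] allows other anticanonical classes.

### Method

To each local deformation with a volume form we attach a formal asymptotic expansion of its residue current. These expansions are local sections of one global mixed Hodge module. The first term in which two expansions differ lies in $F_1$, and every local section of $F_1$ can be realized as such a difference. Strictness of the Hodge filtration then lets us make the local deformations agree, one term at a time.

Killing obstructions with periods goes back to Bloch [Bl], and our period map is reminiscent of Barannikov's [Ba]. The role of the 1-Du Bois condition comes from [NS, FL1, Te]. The main technical inputs are [CD] and [CDMO].

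## 2. Results used

### Mixed Hodge modules

We use algebraic mixed Hodge modules and left $\mathcal D$-modules. The following facts are due to Saito [S1, S2, S3].

**(H1)** Morphisms are strict for $F$. Mixed Hodge modules glue in the Zariski topology. A mixed Hodge module on $X\times\mathbb A^1$ whose $\mathcal D$-module is pulled back from $X$ is itself pulled back from $X$, by adjunction.

**(H2)** Let $h$ be a function and $j$ the inclusion of $\{h\ne0\}$. If $j^*M=0$, then $hF_pM\subset F_{p-1}M$. If $F_pj^*M=0$, then $F_pj_!j^*M=0$ [S1, §3.2].

**(H3)** If a morphism $\Xi$ of smooth varieties is non-characteristic for $M$, the $\mathcal O$-module pull-back $\Xi^*M$ underlies a mixed Hodge module with $F_p\Xi^*M=\Xi^*F_pM$ [S1, §3.5; S2, 2.25].

**(H4)** Filtered direct images under projective morphisms are strict. Their cohomology modules are mixed Hodge modules, and cup product with a hyperplane class is a morphism $\mathcal H^i\to\mathcal H^{i+2}(1)$ [S2, 2.14].

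**(H5)** If $M$ is supported on a projective variety $Z$ and $L$ is ample on $Z$, then $\mathbb H^i(Z,\operatorname{gr}^F_p\operatorname{DR}M\otimes L)=0$ for $i>0$ [S2, 2.33].

### The V-filtration

Let $U$ be smooth and affine. Let $z_1,\dots,z_c$ be coordinates on $\mathbb A^c$, and put $\partial_a=\partial/\partial z_a$ and $\theta=\sum z_a\partial_a$. A mixed Hodge module $M$ on $U\times\mathbb A^c$ has a decreasing $V$-filtration along $z=0$. **We index it so that $\theta-\chi$ is nilpotent on $\operatorname{gr}^\chi_V$.** Our $V^\chi$ is thus $V^{\chi+c}$ in [CD, CDMO].

The module $M$ is *monodromic* if it is the direct sum of the generalized eigenspaces $M^\chi$ of $\theta$. We call $\chi$ the *degree*. In this case $V^\chi M=\bigoplus_{\chi'\ge\chi}M^{\chi'}$, and each $F_pM$ is graded [CD, Theorem 1.5].

**(V1)** For any $M$ and $\chi>0$, we have $F_pV^\chi M=\sum_a z_aF_pV^{\chi-1}M$ [CD, Theorem 1.1].

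**(V2)** The map $(z_a):(\operatorname{gr}_V^{-1}M)^c\to\operatorname{gr}_V^0M$ is strict for $F$. Indeed, it is the last differential of a filtered complex computing $i^!M$, where $i$ is the zero section [CD, Theorem 1.2].

**(V3)** The specialization $\bigoplus_\chi\operatorname{gr}_V^\chi M$, with the induced filtration $F$, underlies a monodromic mixed Hodge module. As such it is the direct sum of its parts of integral and non-integral degree [S2, 2.30; CD, §2].

**(V4)** The Fourier transform $\operatorname{FL}$ keeps the underlying $\mathcal D_U$-module and lets the dual coordinate $y_a$ act as $-\partial_a$. It gives an equivalence on monodromic mixed Hodge modules, and
$$F_q\operatorname{FL}(M)=\bigoplus_\chi F_{q-c-\lceil\chi\rceil}M^\chi$$
[CD, Theorem 1.4, Corollary 1.6].

### Complete intersections

Let $U\subset P$ be an affine open set with $\omega_U$ trivial, on which the ideal $I$ of $Y$ is generated by $f=(f_1,\dots,f_c)$. The direct image of $\mathcal O_U$ under the graph of $f$ is
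$$B=\bigoplus_\beta\mathcal O_U\,\partial^\beta\delta,\qquad z_a\delta=f_a\delta .$$
We normalize its Hodge filtration by $F_pB=\bigoplus_{|\beta|\le p}\mathcal O_U\partial^\beta\delta$. Put $G=\mathcal O_U^c$, so that $\mathcal N=G/IG$. For $u\in G$ write $\partial_u=\sum u_a\partial_a$.

Let $\tilde\alpha$ denote the minimal exponent. By [MP] and [CDMO, Theorem 1.3, Corollary 1.7], $Y$ is $k$-Du Bois if and only if $\tilde\alpha(Y)\ge c+k$, and is rational if and only if $\tilde\alpha(Y)>c$. By the definition of $\tilde\alpha$, the Du Bois hypothesis says that $\delta\in V^0B$. For $-1\le\alpha\le0$ set
$$G^\alpha=\{u\in G:\partial_u\delta\in V^\alpha B\}.$$
Then $G^{-1}=G$. Also $IG\subset G^0$, because $f_a\partial_b\delta=\partial_bz_a\delta$. For $-1\le\alpha<0$ put $\mathcal Q^\alpha=G^\alpha/G^{>\alpha}$.

**(E1)** We have $\mathcal N_1=G^0/IG$ and $\mathcal Q=G/G^0$ [CDMO, Theorem 1.4]. By the criteria above, $\mathcal Q$ vanishes exactly where $Y$ is 1-Du Bois, and $\mathcal Q^{-1}$ vanishes exactly where $Y$ is rational.

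**(E2)** Let $g=\sum y_af_a$ on $U\times(\mathbb A^c\setminus0)$. Then $\tilde\alpha(Y\cap U)=\tilde\alpha(g)$ [CDMO, Theorem 1.1].

**(E3)** If $x\in Y$ and $\sum u_a(x)y_a\ne0$ for some $u\in G^0$, then $\tilde\alpha_{(x,y)}(g)\ge c+1$. Indeed, by [CDMO, Theorem 3.3], the condition $u\in G^0$ says that $(\sum u_ay_a)\delta_g$ lies in step $c+1$ of the microlocal $V$-filtration of $g$. Where $\sum u_ay_a$ is a unit, $\delta_g$ lies in that step too.

**(E4)** The minimal exponent is lower semicontinuous and is infinite at smooth points. It does not increase under restriction to a smooth hypersurface meeting the subscheme properly. It is unchanged by restriction to a general fibre of a smooth morphism [CDMO, Theorem 1.2]. For a hypersurface with $\tilde\alpha\geq m\in\mathbb N$, the singular locus has codimension at least $2m$ in the ambient space [MOPW, Lemma 2.1].

## 3. The specialization module

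Let $\mathcal S=\bigoplus_\chi\operatorname{gr}^\chi_VB$. The operator $\theta$ splits every quotient $V^\chi B/V^{\chi'}B$ into generalized eigenspaces. Hence every $b\in B$ has a canonical expansion
$$\sum_{\chi\gg-\infty} b^\chi,\qquad b^\chi\in\mathcal S^\chi .$$
The expansion commutes with $\mathcal O_U$, $z_a$ and $\partial_a$. If $b\in V^\chi B$, it has only terms of degree at least $\chi$, and $b^\chi$ is the class of $b$ in $\operatorname{gr}_V^\chi B$.

**Lemma 1.** *We have $F_0\mathcal S=\mathcal O_Y[z]\,\delta^0$, free of rank one. For $-1<\alpha<0$, the part of $\operatorname{gr}^F_1\mathcal S$ with degrees in $\alpha+\mathbb Z$ is $\mathcal Q^\alpha[z]$. The part with integral degrees fits into an exact sequence*
$$0\to\mathcal Q^{-1}[z]\to\bigoplus_{k\in\mathbb Z}\operatorname{gr}_1^F\mathcal S^k\to\mathcal N_1[z]\to0 .$$
*In each case $u\in G^\alpha$, for $-1\le\alpha\le0$, corresponds to $(\partial_u\delta)^\alpha$.*

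*Proof.* On $\operatorname{gr}^FB$ the variable $z_a$ acts as $f_a$. By (V1), $F_0V^\chi B=I^{\lceil\chi\rceil}\delta$ for $\chi>-1$. This gives the first assertion.

Likewise, the image of $F_1V^{\alpha+k}B$ in $\operatorname{gr}_1^FB=G$ is $I^kG^\alpha$ for $-1<\alpha\le0$ and $k\ge0$. Since $I^k/I^{k+1}$ is free over $\mathcal O_Y$,
$$I^kG'/I^kG''=(G'/G'')\otimes\mathbb C[z]_k\qquad\text{whenever } IG\subset G''\subset G'\subset G .$$
This settles the non-integral degrees. In degree $k\ge0$, apply it to the two steps of
$$I^kG^0\supset I^{k+1}G\supset I^{k+1}G^{>-1}.$$
In degree $-1$ we get $\mathcal Q^{-1}$. There are no lower degrees, since $F_1B\subset V^{-1}B$. ∎

Global sections need not generate the directions in $G^0$. The next lemma makes these directions harmless without changing $F_1$.

**Lemma 2.** *There is a smallest $\mathcal D$-submodule $\mathcal K\subset\mathcal S$ such that every $\partial_u$ with $u\in G^0$ is locally nilpotent on $\bar{\mathcal S}=\mathcal S/\mathcal K$. It underlies a mixed Hodge submodule, and its formation commutes with shrinking $U$. Moreover*
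$$F_1\mathcal K=0,\qquad \partial_uF_p\bar{\mathcal S}\subset F_p\bar{\mathcal S}\quad\text{for all }u\in G^0\text{ and all }p.$$

*Proof.* On $\operatorname{FL}(\mathcal S)$, the operator $\partial_u$ is multiplication by the function $h_u=-\sum u_ay_a$. Let $j_u$ be the inclusion of $\{h_u\ne0\}$. Define $\operatorname{FL}(\mathcal K)$ to be the sum of the images of
$$j_{u!}j_u^*\operatorname{FL}(\mathcal S)\to\operatorname{FL}(\mathcal S),$$
where $u$ runs through a finite set of generators of $G^0$. This is the smallest submodule whose quotient is supported on the common zero set of the $h_u$. With (V4), this proves the first assertions.

By (H2), $h_u$ lowers the Hodge filtration of $\operatorname{FL}(\bar{\mathcal S})$ by one. As $\partial_u$ lowers degrees by one, (V4) translates this into $\partial_uF_p\bar{\mathcal S}\subset F_p\bar{\mathcal S}$.

It remains to show that $F_1\mathcal K=0$. Put
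$$\Phi=\bigoplus_\chi F_{-\lfloor\chi\rfloor}\mathcal S^\chi .$$
We claim that $\partial_u\Phi=0$ for $u\in G^0$. Let $m=-\lfloor\chi\rfloor$ and $b=\sum_{|\beta|\le m}b_\beta\partial^\beta\delta\in F_mV^\chi B$. Then
$$\partial_ub=\sum b_\beta\partial^\beta(\partial_u\delta)\in V^{-m}B\subset V^{>\chi-1}B,$$
which proves the claim.

By (V4), $\Phi$ equals $F_c\operatorname{FL}(\mathcal S)$ on the integral summand and $F_{c+1}\operatorname{FL}(\mathcal S)$ on the other summand. By the claim it vanishes on each $\{h_u\neq0\}$. Applying (H2) and strictness to each summand gives $\Phi\cap\mathcal K=0$. In particular $F_1\mathcal K^\chi=0$ for $\chi<0$.

Next let $E=\mathcal K^0/\sum z_a\mathcal K^{-1}$, and let $q:\mathcal K\to E$ be the projection. The Taylor map
$$\mathcal K\to E[z],\qquad \kappa\mapsto\sum_\beta q(\partial^\beta \kappa)\,z^\beta/\beta!$$
is $\mathcal D$-linear; the sum is finite for degree reasons. Each $\partial_u$ with $u\in G^0$ is locally nilpotent on $E[z]$, and hence on the quotient of $\mathcal S$ by the kernel of this map. Minimality of $\mathcal K$ forces the map to vanish, so $E=0$.

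Now (V2) gives $F_1\mathcal K^0=\sum z_aF_1\mathcal K^{-1}=0$. Finally, (V1) gives $F_1\mathcal K^\chi=0$ for $\chi>0$ by induction. ∎

## 4. The period map

Fix a finite-dimensional vector space $W$ and a linear map $s:W\to H^0(Y,\mathcal Q)$ whose image generates $\mathcal Q$. After adding a summand to $W$, we assume that $\ker s\ne0$.

Write $R=\mathbb C[W]=\mathbb C[t]=\bigoplus R_k$ and $\mathfrak m=(t)$. For a power series $w$ in $t$, let $w_{[k]}$ be its homogeneous part of order $k$.

### The local target

A *chart* is a triple $(U,f,\xi)$, where $(U,f)$ is as above and $\xi\in G\otimes R_1$ lifts $s$. Let $\Xi:U\times W\to U\times\mathbb A^c$ be the map $z=\xi(x,t)$, and put
$$\mathcal M_{f,\xi}=\Xi^*\bar{\mathcal S}=\bar{\mathcal S}[t]\big/(z-\xi)\bar{\mathcal S}[t].$$
We grade this module by giving $t$ degree one.

The map $\Xi$ is non-characteristic. Indeed, let $\zeta$ be the $\mathbb A^c$-component of a characteristic covector of $\bar{\mathcal S}$. By Lemma 2, $\zeta$ annihilates $G^0$. If the covector pulls back to zero, then $\zeta$ also annihilates $\xi(W)$. Since $G^0$ and $\xi(W)$ generate $G$, we get $\zeta=0$, and then the whole covector is zero.

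By (H3), $\mathcal M=\mathcal M_{f,\xi}$ is a mixed Hodge module with $F_p\mathcal M=\Xi^*F_p\bar{\mathcal S}$. For any $\mathcal O_U$-module $E$, the sequence $z-\xi$ is regular on $E[z,t]$, with quotient $E[t]$. Lemmas 1 and 2 therefore give $F_{-1}\mathcal M=0$ and
$$
\begin{gathered}
F_0\mathcal M=(\mathcal O_Y\otimes R)\,\delta^0,\qquad
F_1\mathcal M^{k+\alpha}=\mathcal Q^\alpha\otimes R_k\quad(-1<\alpha<0),\\
0\to\mathcal Q^{-1}\otimes R_{k+1}\to\operatorname{gr}^F_1\mathcal M^k\to\mathcal N_1\otimes R_k\to0,
\end{gathered}\tag{1}
$$
for all integers $k$.

Call $w\in\mathfrak mG[[t]]$ *small* if $w_{[1]}\in G^0\otimes R_1$. Complete $\bar{\mathcal S}[t]$ and $\mathcal M$ by allowing infinite sums of homogeneous elements with degrees bounded below. For small $w$, the operator $\partial_w$ is the sum of the locally nilpotent, degree-preserving operator $\partial_{w_{[1]}}$ and operators that raise degree by at least one. All these operators commute. So every power series in $\partial_w$ acts on the completion of $\bar{\mathcal S}[t]$.

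### Periods of a local deformation

Every formal embedded deformation $\mathcal Y$ of $Y\cap U$ over $\mathbb C[[t]]$ has equations $f-\phi$ with $\phi\in\mathfrak mG[[t]]$, and every such $\phi$ defines a flat deformation. Call $\mathcal Y$ *admissible* if its first-order term maps to $s$. Equivalently, $\phi-\xi$ is small.

A *volume form* is a generator $\omega$ of the relative dualizing sheaf. It is the residue, with respect to $f-\phi$, of some $\eta\in\omega_U[[t]]$. We call $(\phi,\eta)$ a *presentation* of the pair $(\mathcal Y,\omega)$. For admissible $\mathcal Y$, define
$$\pi(\phi)=\big[\exp(\partial_{\phi-\xi})\,\delta\big]\in\widehat{\mathcal M},\qquad \Pi(\mathcal Y,\omega)=\eta\otimes\pi(\phi)\in\omega_U\otimes\widehat{\mathcal M}.$$
Here $\delta$ stands for its expansion $\sum\delta^\chi$.

**Lemma 3.** *$\Pi(\mathcal Y,\omega)$ does not depend on the presentation.*

*Proof.* For $b\in B$ put $\epsilon(b)=[\exp(\partial_{\phi-\xi})b]$. From $\exp(\partial_w)z_a=(z_a+w_a)\exp(\partial_w)$ we get $\epsilon(z_ab)=\phi_a\epsilon(b)$. Hence
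$$(f_b-\phi_b)\pi(\phi)=0,\qquad
(f_b-\phi_b)\,\epsilon(\partial_a\delta)=\begin{cases}\pi(\phi)&a=b,\\0&a\ne b.\end{cases}\tag{2}$$
The first equation shows that $\eta$ matters only modulo the ideal of $\mathcal Y$.

By flatness, any other equations for $\mathcal Y$ lifting $f$ have the form $f-\phi'=A(f-\phi)$, for a matrix $A\equiv1\bmod\mathfrak m$. We may then take $\eta'=(\det A)\eta$. Put $A_\lambda=1+\lambda(A-1)$, and define $\phi_\lambda$ by $f-\phi_\lambda=A_\lambda(f-\phi)$. Since $IG\subset G^0$, each $\phi_\lambda-\xi$ is small. Every homogeneous component of $\pi(\phi_\lambda)$ is polynomial in $\lambda$.

We have $\dot\phi_\lambda=-\dot A_\lambda A_\lambda^{-1}(f-\phi_\lambda)$, so (2) gives
$$\frac d{d\lambda}\pi(\phi_\lambda)=-\operatorname{tr}(\dot A_\lambda A_\lambda^{-1})\,\pi(\phi_\lambda).$$
Thus $(\det A_\lambda)\pi(\phi_\lambda)$ is constant. ∎

**Lemma 4.** *The modules $\mathcal M_{f,\xi}$ glue to a graded mixed Hodge module $\mathcal M$ on $P\times W$, supported on $Y\times W$, in such a way that $\Pi$ is independent of the chart.*

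*Proof.* We construct isomorphisms preserving $\Pi$, and then show that they are unique.

*Changing $\xi$.* Let $u\in G^0\otimes R_1$. A vector field $v$ on $U\times W$ acts on $\mathcal M_{f,\xi}$ through the operator $v+\partial_{v(\xi)}$ on $\bar{\mathcal S}[t]$. We have
$$e^{\partial_u}(z-\xi-u)=(z-\xi)e^{\partial_u},\qquad e^{\partial_u}(v+\partial_{v(\xi+u)})=(v+\partial_{v(\xi)})e^{\partial_u}.$$
So $e^{\partial_u}$ induces a graded $\mathcal D$-linear isomorphism $\mathcal M_{f,\xi+u}\to\mathcal M_{f,\xi}$. It preserves $\pi(\phi)$ by definition.

In the same way, $e^{\lambda\partial_u}$ identifies the non-characteristic pull-back of $\bar{\mathcal S}$ to $U\times W\times\mathbb A^1$, under $z=\xi+\lambda u$, with $\mathcal M_{f,\xi}[\lambda]$ as a $\mathcal D$-module. By (H1), this pull-back is constant in $\lambda$ as a mixed Hodge module. Restricting to $\lambda=0$ and $\lambda=1$ shows that $e^{\partial_u}$ is an isomorphism of mixed Hodge modules.

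*Changing $f$.* Near $Y$, another system of generators is $Af$ with $A$ invertible. The automorphism $z\mapsto Az$ preserves $\theta$ and carries one graph to the other. It identifies the two Hodge modules $B$, with $\delta_{Af}=(\det A)^{-1}\delta_f$. The operator $\partial_{Au}$ in the new coordinates is $\partial_u$ in the old ones. We obtain an isomorphism of mixed Hodge modules $\mathcal M_{Af,A\xi}\cong\mathcal M_{f,\xi}$ taking $\pi(A\phi)$ to $(\det A)^{-1}\pi(\phi)$. It preserves $\Pi$.

*Uniqueness.* It suffices to show that the homogeneous components of all the $\pi(\phi)$ generate $\mathcal M_{f,\xi}$ as a $\mathcal D$-module. Let $\mathcal M'$ be the submodule they generate. Since $\ker s\ne0$, the first step lets us assume that $\xi$ does not involve one of the coordinates, say $t_0$.

Take $\phi=\xi+t_0^2\lambda$ with $\lambda\in\mathbb C^c$, and compare coefficients in $\lambda$. We find that $t_0^{2|\beta|}(\partial^\beta\delta)^\chi\in\mathcal M'$ for all $\beta$ and $\chi$. The elements $(\partial^\beta\delta)^\chi$ generate $\mathcal M_{f,\xi}$ over $\mathcal O_U[t]$. So $t_0$ is locally nilpotent on $\mathcal M_{f,\xi}/\mathcal M'$. So is $\partial/\partial t_0$, because $\xi$ does not involve $t_0$. A module over the Weyl algebra on which both generators are locally nilpotent is zero. Hence $\mathcal M'=\mathcal M_{f,\xi}$.

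Uniqueness implies the cocycle condition, and (H1) applies. ∎

### Comparing two deformations

Put $\mathcal E=\omega_P\otimes\mathcal M$, regarded as a graded quasi-coherent sheaf on $P$. The transformation rule for $\delta$ gives $F_0\mathcal E=\omega_Y\otimes R$. Choose $e$ so that all degrees lie in $\frac1e\mathbb Z$.

Let $\chi\in\frac1e\mathbb Z$ with $\chi\ge1$, and put $k=\lceil\chi\rceil$. A *$\chi$-modification* of the pair presented by $(\phi,\eta)$ is a pair presented by $(\phi+w,(1+h)\eta)$, where
$$w\in G^{\chi-k}\otimes R_k+\mathfrak m^{k+1}G[[t]],\qquad h\in\mathfrak m^k\mathcal O_U[[t]].$$

**Proposition 5.** *Fix a presented admissible pair on a chart, with period $\Pi$. Let $\Pi'$ be the period of another admissible pair.*

*(a) The difference $\Pi'-\Pi$ has only terms of degree at least $\chi$ if and only if the second pair is a $\chi$-modification of the first.*

*(b) In that case $(\Pi'-\Pi)^\chi\in F_1\mathcal E^\chi$. Every section of $F_1\mathcal E^\chi$ over the chart arises in this way.*

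*Proof.* By Lemma 4 we may take $\xi=\phi_{[1]}$. Then $\exp(\partial_{\phi-\xi})-1$ raises degrees. In particular $\Pi$ starts in degree zero, with the term $\eta_{[0]}\otimes\delta^0$. Under $F_0\mathcal E^0=\omega_Y$, this term is $\omega|_Y$.

For a $\chi$-modification,
$$\pi(\phi+w)-\pi(\phi)=\Big[\exp(\partial_{\phi-\xi})\big(1+\tfrac12\partial_w+\tfrac16\partial_w^2+\cdots\big)\partial_w\delta\Big].$$
The series $\partial_w\delta$ has only terms of degree at least $\chi$, and hence so does $\Pi'-\Pi$. Its term of degree $\chi$ is $\eta_{[0]}\otimes\sigma$, where
$$
\sigma=\begin{cases}(\partial_{w_{[k]}}\delta)^{\chi-k}&\chi\notin\mathbb Z,\\[2pt]
h_{[k]}\delta^0+(\partial_{w_{[k]}}\delta)^0+(\partial_{w_{[k+1]}}\delta)^{-1}+\rho&\chi=k.\end{cases}\tag{3}
$$
The superscripts in (3) refer to degrees in $\bar{\mathcal S}$, and $\rho$ is the contribution of the higher powers of $\partial_w$.

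If $\chi>1$, then $w\in\mathfrak m^2G[[t]]$. So $\partial_w$ raises degrees, and the higher powers contribute nothing. If $\chi=1$, we use the facts that $\partial_{w_{[1]}}$ preserves $F_1$ (Lemma 2) and that $F_1\bar{\mathcal S}^{-2}=0$. They give
$$\rho=\tfrac12\partial_{w_{[1]}}(\partial_{w_{[1]}}\delta)^0\in F_1\bar{\mathcal S}^{-1}\otimes R_2=\mathcal Q^{-1}\otimes R_2 .$$
In all cases $\sigma\in F_1\mathcal M^\chi$. By (1), we obtain any prescribed $\sigma$ by choosing first $w_{[k]}$, then $w_{[k+1]}$, and then $h_{[k]}$. Since $\eta_{[0]}$ generates $\omega_U$ near $Y$, it remains only to prove the "only if" part of (a).

We use induction on $\chi$. If $\Pi'-\Pi$ vanishes in degree zero, the volume forms agree on $Y$. The second pair is then a 1-modification, because both pairs are admissible. For the inductive step, we show that a $\chi$-modification with $\sigma=0$ is a $(\chi+\frac1e)$-modification.

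If $\chi\notin\mathbb Z$, then (1) and (3) give $w_{[k]}\in G^{>\chi-k}\otimes R_k$, as required.

If $\chi=k$, the image of $\sigma$ in $\mathcal N_1\otimes R_k$ is the class of $w_{[k]}$. So $w_{[k]}=Af$ for a matrix $A$ with entries in $\mathcal O_U\otimes R_k$. Multiply the equations $f-\phi-w$ by $1+A$. This presents the same pair as a $k$-modification with $w_{[k]}=0$, and so with $\rho=0$. Now (1) and (3) give
$$w_{[k+1]}\in G^{>-1}\otimes R_{k+1},\qquad h_{[k]}\in I\otimes R_k.$$
Subtracting from $h$ a combination of the equations of the second pair, we arrange that $h\in\mathfrak m^{k+1}\mathcal O_U[[t]]$. ∎

## 5. Global deformations

From now on $Y$ is as in Theorem A.

**Lemma 6.** *(a) If $Y$ is Calabi–Yau, then $H^1(P,F_q\mathcal E)\to H^1(P,\mathcal E)$ is injective for $q=0,1$.*

*(b) If $Y$ is Fano, then $H^1(Y,\operatorname{gr}^F_1\mathcal E\otimes\omega_Y^{-1})=0$.*

Here $\operatorname{gr}_1^F\mathcal E$ is an $\mathcal O_Y$-module by (H2). Both statements also hold in each degree separately, since the sheaves are graded.

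*Proof.* (a) Let $C=[\cdots\to\mathcal E\otimes T_P\xrightarrow{d}\mathcal E]$, ending in cohomological degree zero, be the de Rham complex of $\mathcal M$ relative to $W$. Then
$$F_0C=F_0\mathcal E,\qquad F_1C=[F_0\mathcal E\otimes T_P\to F_1\mathcal E].$$
Since $W$ is affine, (H4) says that the maps $\mathbb H^i(F_qC)\to\mathbb H^i(C)$ are injective. This proves the case $q=0$. By (H4) and (H1), cup product with the hyperplane class $\ell$ is strict:
$$\ell\,\mathbb H^0(C)\cap\mathbb H^2(F_0C)=\ell\,\mathbb H^0(F_1C).\tag{4}$$

Suppose that $o\in H^1(F_1\mathcal E)$ vanishes in $H^1(\mathcal E)$. Then it vanishes in $\mathbb H^1(C)$, hence in $\mathbb H^1(F_1C)$. So $o=dv$ for some $v\in H^1(F_0\mathcal E\otimes T_P)$.

Consider the subcomplex $C'=[F_0\mathcal E\otimes T_P\to\mathcal E]$ of $C$. Since $dv$ vanishes in $H^1(\mathcal E)$, the class $v$ lifts to some $a\in\mathbb H^0(C')$. Represent $\ell$ by a Čech cocycle of closed one-forms. These kill forms of top degree, so cup product with $\ell$ factors as
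$$\mathbb H^0(C')\to H^1(F_0\mathcal E\otimes T_P)\xrightarrow{\ \ell\ }H^2(F_0\mathcal E)\hookrightarrow\mathbb H^2(C).$$
By (4), $\ell a=\ell b$ for some $b\in\mathbb H^0(F_1C)$. Let $v'$ be the image of $b$ in $H^1(F_0\mathcal E\otimes T_P)$. Then $\ell v=\ell v'$, and $dv'=0$ in $H^1(F_1\mathcal E)$.

Up to a nonzero scalar, the middle arrow above is the connecting map of the Euler sequence tensored with $F_0\mathcal E\cong\mathcal O_Y\otimes R$. It is injective because $H^1(\mathcal O_Y(1))=0$. Hence $v=v'$ and $o=0$.

(b) The two lowest graded pieces of the de Rham complex of $\mathcal M$ on $P\times W$ are
$$F_0\mathcal E\qquad\text{and}\qquad[F_0\mathcal E\otimes(T_P\oplus \mathcal O_P^{\,r})\to\operatorname{gr}^F_1\mathcal E],\qquad r=\dim W.$$
After tensoring with $\omega_Y^{-1}$, they have no cohomology in positive degrees. To see this, extend $\mathcal M$ to a mixed Hodge module supported on $Y\times\mathbb P^r$, and apply (H5) with $\omega_Y^{-1}\boxtimes\mathcal O(m)$ for $m\gg0$. By Serre's theorems, the higher direct images on $\mathbb P^r$ vanish.

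The first piece gives $H^i(\mathcal O_Y)=0$ for $i>0$. The Euler sequence then gives $H^1(T_P|_Y)=0$, and the second piece gives the assertion. ∎

**Proposition 7.** *(a) There is a formal embedded deformation of $Y$ over $\mathbb C[[t]]$ whose Kodaira–Spencer map $W\to H^0(\mathcal N)$ lifts $s$.*

*(b) If $Y$ is canonical outside a finite set, every linear lift of $s$ occurs.*

*Proof.* Cover $Y$ by finitely many charts $U_i$, and choose an admissible deformation $\mathcal Y_i$ on each.

*(a), Calabi–Yau case.* Choose volume forms on the $\mathcal Y_i$ extending one global generator of $\omega_Y$, and let $\Pi_i$ be the periods. On overlaps the pairs are 1-modifications of one another, so the $\Pi_i$ agree in degrees less than 1.

Suppose that they agree in degrees less than some $\chi\ge1$. By Proposition 5, the differences $\Pi_j^\chi-\Pi_i^\chi$ form a Čech cocycle in $F_1\mathcal E^\chi$. It is visibly a coboundary in $\mathcal E^\chi$. By Lemma 6(a), there are sections $\sigma_i$ of $F_1\mathcal E^\chi$ over $U_i$ with
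$$\Pi_i^\chi+\sigma_i=\Pi_j^\chi+\sigma_j .$$
Realize each $\sigma_i$ by a $\chi$-modification, using Proposition 5(b). The new periods agree in degrees less than $\chi+\frac1e$.

A $\chi$-modification is trivial modulo $\mathfrak m^{\lceil\chi\rceil}$, so this process converges $\mathfrak m$-adically. By Proposition 5(a), the limiting deformations agree on overlaps modulo every power of $\mathfrak m$. They therefore glue.

*(a), Fano case.* For admissible deformations on a chart, write $\mathcal Y\sim_\chi\mathcal Y'$ if there are volume forms $\omega,\omega'$ whose periods agree in degrees less than $\chi$. This always holds for $\chi=1$.

Multiplying a volume form by a function multiplies its period by that function, so $\omega$ may be prescribed. Since $\delta^0$ generates a free $\mathcal O_Y\otimes R$-module, $\omega'$ is then unique up to a factor congruent to 1 modulo $\mathfrak m^{\lceil\chi\rceil}$. Such factors change $(\Pi')^\chi$ by exactly the sections of $F_0\mathcal E^\chi$. Thus
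$$\Delta(\mathcal Y,\mathcal Y')=[(\Pi'-\Pi)^\chi]\otimes(\omega|_Y)^{-1}\in\operatorname{gr}_1^F\mathcal E^\chi\otimes\omega_Y^{-1}$$
is independent of the choices. It satisfies the cocycle identity, and it vanishes exactly when $\mathcal Y\sim_{\chi+1/e}\mathcal Y'$. By Proposition 5, it takes every value as $\mathcal Y'$ runs through the $\chi$-modifications of $\mathcal Y$. The preceding induction now applies, with Lemma 6(b) in place of Lemma 6(a).

*(b)* Choose all the $\mathcal Y_i$ to have the prescribed first-order term. Modifications with $\chi>1$ do not change that term, so only the step $\chi=1$ needs attention.

On overlaps we now have $w_{[1]}\in IG\otimes R_1$. By (1) and (3), the cocycle of degree one lies, modulo $F_0$, in the subsheaf $R_2\cdot F_1\mathcal E^{-1}$, twisted by $\omega_Y^{-1}$ in the Fano case. This subsheaf is locally $\mathcal Q^{-1}\otimes R_2$. By (E1) it has finite support, so its $H^1$ vanishes. By (3), we can therefore kill the cocycle modulo $F_0$ using modifications with $w_{[1]}=0$.

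In the Fano case this completes the step. In the Calabi–Yau case a cocycle in $F_0\mathcal E^1$ remains. It is a coboundary by Lemma 6(a) with $q=0$, and is removed by changing only the volume forms. ∎

## 6. Proofs of the main results

**Lemma 8.** *Let $\mathcal Y\subset P\times T$ be a flat deformation of $Y$ over a smooth pointed variety. Suppose that the image of its Kodaira–Spencer map generates $\mathcal Q$. Then the general fibre is 1-Du Bois, and $\mathcal Y$ is smooth at every point of $Y$ satisfying (S1) or (S2).*

*Proof.* Near $x\in Y$, extend $f$ to equations $\tilde f$ of $\mathcal Y$. Put $g=\sum y_af_a$ and $\tilde g=\sum y_a\tilde f_a$, and let $t_i$ be local coordinates on $T$. By hypothesis, $G^0$ and the vectors $\partial\tilde f/\partial t_i|_{t=0}$ generate $G$ at $x$. For each $y\ne0$ there are two cases.

- If $y$ annihilates the values at $x$ of $G^0$, some $\partial\tilde g/\partial t_i$ is nonzero at $(x,0,y)$. So $\{\tilde g=0\}$ is smooth there.
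- Otherwise, (E3) and (E4) give $\tilde\alpha_{(x,0,y)}(\tilde g)\ge\tilde\alpha_{(x,y)}(g)\ge c+1$.

The locus where $\tilde\alpha(\tilde g)<c+1$ is closed in $\{y\neq0\}$ and invariant under scaling $y$. Its image in $\mathcal Y$ is therefore closed, and it misses $Y$. After shrinking $T$, (E2) gives $\tilde\alpha(\mathcal Y)\ge c+1$. By (E4) the same holds for the general fibre, which is thus 1-Du Bois.

Now suppose that $\mathcal Y$ is singular at $x$. Then $d\tilde g$ vanishes at $(x,0,y)$ for some $y\ne0$. We are in the second case, so $(x,y)$ is a singular point of $\{g=0\}$ with
$$\tilde\alpha_{(x,y)}(g)\ge c+1 .$$
The singular locus $\{f=0,\ \sum y_a\,df_a=0\}$ is $\operatorname{Spec}\operatorname{Sym}\mathcal T^1_Y$ with its zero section removed. The ambient space has dimension $n+2c$, so by (E4) this locus has dimension at most $n-2$ at $(x,y)$. Its projectivization has dimension at most $n-3$ there, and (S2) fails.

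If $x$ is a hypersurface singularity, the singular points of $\{g=0\}$ over $x$ are the multiples of $y$. Then (E2) gives $\tilde\alpha_x(Y)\ge c+1$, so (S1) fails too. ∎

The same dimension estimate shows that a 1-Du Bois lci is smooth in codimension two.

**Proof of Theorem A.** Apply Proposition 7(a) with $W=H^0(\mathcal Q)\oplus\mathbb C$ and $s$ the projection. We obtain a morphism from $\operatorname{Spec}\mathbb C[[t]]$ to the Hilbert scheme. By Artin approximation [Ar], it agrees modulo $\mathfrak m^2$ with a morphism from an étale neighbourhood $T$ of $0\in W$. This proves (1).

Lemma 8 gives (2) and the first assertion of (3). If $\mathcal Y$ is smooth along $Y$, it is smooth after shrinking $T$. Its general fibre is then smooth by generic smoothness.

For (4), note that $H^0(\mathcal N)\to H^0(\mathcal Q)$ is surjective by (1). Take $W=H^0(\mathcal N)\oplus\mathbb C$, and apply Proposition 7(b) to the projection $W\to H^0(\mathcal N)$. We get a morphism from a smooth formal germ to the Hilbert scheme that is surjective on Zariski tangent spaces. Hence the Hilbert scheme is smooth at $[Y]$.

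If $H^2(\mathcal O_Y)=0$, the Euler sequence gives $H^1(T_P|_Y)=0$. The forgetful morphism from embedded to abstract deformations is then smooth, so $\operatorname{Def}(Y)$ is smooth. ∎

For the corollaries, embed $Y$ by a sufficiently ample line bundle.

**Proof of Corollary B.** The first assertion is Theorem A(3). If one section generates $\mathcal T^1_Y$, choose a smooth curve through $0\in T$ whose tangent vector maps to the image of that section in $H^0(\mathcal Q)$. Lemma 8, applied over this curve, shows that the total space is smooth along $Y$. Conversely, if a one-parameter deformation has smooth total space, its Kodaira–Spencer class generates $\mathcal T^1_Y$ by the Jacobian criterion. ∎

**Proof of Corollary C.** If $n\le2$, every singular point satisfies (S2).

If $n=3$, every point that is not a hypersurface point satisfies (S2). A 1-Du Bois hypersurface singularity of dimension three is isolated and rational, and is an ordinary double point by [NS, Theorem 2.2]. So every singular point other than an ordinary double point satisfies (S1) or (S2). This proves the Calabi–Yau assertion.

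If $Y$ is a Fano threefold, the general fibre $Y'$ in Theorem A is a Fano threefold with at most ordinary double points. It is smoothable by [N2], and the smoothing embeds in $P$ because $H^1(T_P|_{Y'})=0$. Thus the general points of $T$ map into the closure of the locus of smooth subschemes in the Hilbert scheme. Hence $[Y]$ lies in that closure too. ∎
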